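# A Short Proof of the Space–Time Tradeoff for Text Indexing with Mismatches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibbens, Borevitz and McCauley gave a $k$-mismatch text index with $O(nB/\sigma)$ words and query time $\tilde O(|q|+3^k\sigma^3B+\sigma^2\,\mathrm{occ})$, where $B=\binom{\log n}{k}$ and $1\le\sigma\le B$. We give a short, self-contained proof of their theorem at full strength. Their search tree alters letters of text suffixes, and much of their proof is spent navigating the altered strings. Our tree skips over mismatches instead. Every string in it is an actual suffix of the text, so navigation reduces to predecessor search on suffix ranks. The only data structures we use without proof are suffix trees and predecessor structures.

## 1. Introduction

We preprocess a text $T[0..n)$ and an integer $k\ge1$. A query is a string $q$ of length $m\ge 1$ and a radius $r\le k$. An *occurrence* is a position $i\le n-m$ such that the Hamming distance $d_H(q,T[i..i+m))$ is at most $r$. The query must list all occurrences, and $\mathrm{occ}$ denotes their number.

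We work in the word RAM with $\Omega(\log n)$-bit words. A letter fits in $O(1)$ words, and the alphabet is otherwise arbitrary. Put
$$L=\lceil\log_2 n\rceil,\qquad B=\binom Lk .$$

### Previous results

For constant $k$, the errata tree of Cole, Gottlieb and Lewenstein [CGL] uses $O(n\log^k n)$ words and answers queries in time $O(m+\log^k n\log\log n+\mathrm{occ})$. Kociumaka and Radoszewski [KR] reduced the space to $O(n\log^{k-1}n)$. For constant alphabets, Chan et al. [CLSTW] obtained linear space with query time $O(m+\log^{k(k+1)}n\log\log n+\mathrm{occ})$.

The main theorem of Bibbens, Borevitz and McCauley [BBM, Theorem 1] allows any alphabet and non-constant $k<\frac12\log n$. For every $1\le\sigma\le B$ it gives a Las Vegas index with

- $O(nB/\sigma)$ words,
- expected construction time $O(nk^2B(\log n+k^2(\log\log n)^2))$, and
- query time $\tilde O(m+3^k\sigma^3B+\sigma^2\,\mathrm{occ})$.

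Here $\tilde O(F)$ means $O(F\operatorname{polylog}F)$, so a proof may not lose a factor of $\log n$ or $2^k$. Rounding $\log n$ up changes their binomial coefficient by a factor of at most 2.

Their proof combines a new version of the errata tree with function inversion [Hel, FN]. Function inversion has since been improved [KK, NS, DGYZ]. In particular, Naor and Sieradzki [NS] analyse Oechslin's rainbow tables [Oec] using only pairwise independence. They credit Dinur, Golovnev, Yan and Zhu [DGYZ] with a concurrent construction that reports all preimages. Rainbow tables can simplify the inversion step of [BBM], but we know of no earlier simplification of its much longer string-indexing part.

### What we prove

**Theorem 1.** *Let $1\le k\le L$ and $1\le\sigma\le B$. There is an index of $O(nB/\sigma)$ words that can be built in expected time $O(nB(\log n+k^2(\log\log n)^2))$ and answers every query in time*
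$$O\Big(m+\big(3^k\sigma^3B+\sigma^2\,\mathrm{occ}\big)\cdot k\log^3(2\sigma)\log\log n\Big).$$
*The answers are always correct, and the space and query bounds hold in the worst case.*

Each of $k$, $\log(2\sigma)$ and $\log\log n$ is $O(\log(3^k\sigma^3B))$. Hence Theorem 1 implies [BBM, Theorem 1], with a construction bound smaller by a factor of $k^2$. The cases $\sigma=B$ and $\sigma=1$ give their Corollary 2 and Theorem 3. We do not treat their separate theorem on sublinear space.

### What is new

The contribution is the proof, and specifically the tree of Section 3. Where [BBM] corrects a mismatch, we move past it, to an offset shared by all positions in the node. This has three consequences.

1. **There are no altered strings.** A position in a node is described by two integers, a mismatch count and a suffix rank.
2. **There is one reporting operation.** The search only ever needs to list a range of such integer pairs.
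3. **Saving the last factor of $\log n$ is easy.** For this, Section 5 of [BBM] builds a waypoint tree, signpost substrings, and a rebalanced trie of altered strings with its own search procedure. Here the range operation and the short Lemma 5 suffice.

Several ideas are borrowed. Recursing so that each step is either forced or spends a mismatch, and locating suffixes by rank, come from [CGL]. From [BBM] we take a four-way split, the plan of inverting the map from a position and a path label to a small group of positions, and the explicit storage of points that inversion misses. Range searching through function inversion is studied in general in [ACDI]. Lemma 4 is a variant of the rainbow tables cited above. We claim no novelty for it, but prove it in full.

## 2. Preliminaries

Append to $T$ a new letter $T[n]=\#$ that occurs in no query. For $0\le j\le n$, let $\operatorname{rank}(j)\in[0,n]$ be the lexicographic rank of the suffix $T[j..n]$. We use two textbook tools.

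**Suffix trees** ([Gus, §§7.8, 9.1], with perfect hashing [FKS] for child lookup). With $O(n)$ words, $O(n\log n)$ expected construction time, and $O(m)$ worst-case preprocessing of $q$, each of the following takes constant time:

- computing $\operatorname{rank}(j)$;
- finding the length of the longest common prefix (LCP) of a suffix of $T$ and a suffix of $T$ or $q$;
- finding the interval of ranks of the suffixes of $T$ that begin with a given suffix of $q$.

Repeated LCP queries list the mismatches between two fragments from left to right, in constant time each [LV]. Thus we can test whether a position is an occurrence in $O(k)$ time.

**Predecessor search** [Wil, FKS]. A sorted list of $s$ keys from $[0,U)$ can be stored in $O(s+1)$ words, after $O(1+s\log U)$ expected time, so that the largest key not exceeding a given value is found in $O(\log\log U)$ worst-case time. Keys may carry data. We also use pairs of integers as keys, ordered lexicographically.

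**Parameters.** Replace $\sigma$ by $\max(2,\lfloor\sigma\rfloor)$. If $3^k\sigma^3B\ge n$, then testing every position proves Theorem 1. So assume $3^k\sigma^3B<n$.

This forces $k<L/3$. Indeed, $(3L/x)^x$ increases on $(0,L]$, so $k\ge L/3$ would give $3^kB\ge(3L/k)^k\ge9^{L/3}\ge n$. It follows that $\binom L{j-1}\le\frac12\binom Lj$ for $1\le j\le k$, and that
$$\sigma\le B,\qquad \sigma^4<n,\qquad kB<n. \tag{1}$$

We use one count twice. Take an alphabet with one ordinary symbol and $z\ge1$ special symbols. The number of words of length less than $L$ with fewer than $k$ occurrences of special symbols is
$$\sum_{j<k}z^j\sum_{d<L}\binom dj=\sum_{j<k}z^j\binom L{j+1}\le 2z^kB. \tag{2}$$

## 3. The tree and the search

Here is the idea. Fix a string $w$. If a text suffix begins with $w$, then its mismatches with the query over the first $|w|$ letters depend only on the query. If the query begins with $w$, they depend only on the suffix and can be counted in advance. In both cases we can skip these letters.

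### 3.1 The tree

A node $v$ has a set $S_v$ of text positions, an *offset* $\ell_v$, and a *debt* $e_v(i)\in[0,k]$ for each $i\in S_v$. The debt records the mismatches counted in advance. We maintain $i+\ell_v\le n$, and call the suffix $T[i+\ell_v..n]$ the *tail* of $i$ at $v$. The root has the set $[0,n)$, offset 0, and all debts 0.

Each edge is either a *stay* or a *jump*. A node $v$ is a leaf if $|S_v|\le\sigma$ or if its path from the root contains $k$ jumps.

Otherwise, let $w$ be the longest string that is a prefix of more than half of the tails at $v$. At least two tails begin with $w$, so $w$ does not contain $\#$, and each such tail has a letter after $w$. Let $c$ be a median of these letters, counted with multiplicity. The *class* at $v$ of any string $X$ is

- 0, if $w$ is not a proper prefix of $X$;
- 1, 2 or 3, if $X$ begins with $w$ and the next letter is less than, equal to, or greater than $c$, respectively.

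Each class contains at most half of the tails. For class 0 this is because most tails begin with $w$. For class 2 it is because $w$ is longest. For classes 1 and 3 it is because $c$ is a median.

The node $v$ has eight children, a stay child and a jump child for each class. Both receive the positions whose tails are in that class, with the following offsets and debts, where $\ell=\ell_v$.

| Child | Offset | Debt of $i$ |
|---|---|---|
| stay, class 0 | $\ell$ | $e_v(i)$ |
| stay, class 1, 2 or 3 | $\ell+\lvert w\rvert$ | $e_v(i)$ |
| jump, class 0 | $\ell+\lvert w\rvert$ | $e_v(i)+d_H\big(w,\,T[i+\ell\,..\,i+\ell+\lvert w\rvert)\big)$ |
| jump, class 1, 2 or 3 | $\ell+\lvert w\rvert+1$ | $e_v(i)$ |

A jump child $u$ *discards* a position $i$ if $i+\ell_u>n$ or if the new debt would exceed $k$. Stay children discard nothing.

The *type* of a node is the word in $\{\text{stay},\text{jump}\}^*$ spelled by its path from the root. Let $\Lambda$ consist of the empty word and all one-symbol extensions of words that have length less than $L$ and fewer than $k$ jumps. By (2) with $z=1$,
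$$N:=n|\Lambda|\le n(4B+1).$$

**Lemma 2.** *Every type lies in $\Lambda$, and nodes of the same type have disjoint sets. Hence $\sum_v|S_v|\le N$, and the tree has $O(N/\sigma)$ nodes.*

*Proof.* Set sizes at least halve along each edge, so an internal node has depth less than $L$. Its path also has fewer than $k$ jumps. Thus every type lies in $\Lambda$.

Two nodes of the same type either come from different classes of one parent, or have different parents of the same type. Disjointness follows by induction on depth, and gives $\sum_v|S_v|\le N$. Each internal node has more than $\sigma$ positions, so there are at most $N/\sigma$ internal nodes, each with eight children. ∎

### 3.2 The search

The *key* of $i\in S_v$ is the pair $(e_v(i),\operatorname{rank}(i+\ell_v))$. Keys within a node are distinct. Let $\operatorname{Range}(v,\kappa,\kappa')$ list the positions of $S_v$ whose keys lie in the lexicographic interval $[\kappa,\kappa']$. Section 5 implements this operation.

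For $i\in S_v$, the number of mismatches already skipped is
$$D_v(i)=\big|\{\,0\le j<\min(\ell_v,m):q[j]\ne T[i+j]\,\}\big|.$$
Write $q_v=q[\ell_v..m)$, which is empty if $\ell_v\ge m$. A query calls the following procedure at the root.

**Visit$(v)$.**

1. If $S_v$ is empty, return. Let $i_0$ be the position with the smallest key, and put $e_0=e_v(i_0)$ and $\delta=D_v(i_0)$. If $\delta>r$, return.
2. If $\delta=r$ or $\ell_v\ge m$, let $[\alpha,\beta]$ be the interval of ranks of the suffixes that begin with $q_v$. If this interval is nonempty, output $\operatorname{Range}\big(v,(e_0,\alpha),(e_0+r-\delta,\beta)\big)$.
3. Otherwise, if $|S_v|\le\sigma$, list $S_v$, test each position, and output the occurrences.
4. Otherwise, let $a$ be the class of $q_v$. Visit the stay child of class $a$; call this step *free*. For each of the other three classes, visit its stay child if $a=0$ and its jump child if $a\ne0$; call these steps *paid*.

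**Lemma 3.** *The search is well defined, visits $O(3^kB)$ nodes, and outputs exactly the occurrences, each once.*

*Proof.* We show by induction that every visited node $v$ satisfies two invariants.

**(a)** $D_v(i)-e_v(i)$ has the same nonnegative value for all $i\in S_v$.

**(b)** If $\ell_v<m$, then each $D_v(i)$ is at least the number of paid steps on the path to $v$.

Both hold at the root. Suppose they hold at a node $v$ that reaches Step 4. Then $\ell_v<m$ and $\delta<r\le k$, so by (b) the path to $v$ has fewer than $k$ paid steps. Every jump taken is paid, and $|S_v|>\sigma$. Therefore $v$ is internal and Step 4 is well defined.

Let $u$ be a visited child of $v$, let $i\in S_u$, and put $\Delta=D_u(i)-D_v(i)$. There are four cases.

- *The step is free.* Either the offset is unchanged, or we skip $w$, which begins both $q_v$ and the tail of $i$. So $\Delta=0$.
- *The step is paid and $a=0$.* The tail begins with $w$, so $\Delta$ counts the mismatches of $q_v$ and $w$ over their common length. This does not depend on $i$. If $\ell_u<m$, then $q_v$ is longer than $w$ and has class 0, so $\Delta\ge1$.
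- *The step is a jump to class 1, 2 or 3.* Both $q_v$ and the tail begin with $w$. Their next letters differ because their classes differ. So $\Delta=1$.
- *The step is a jump to class 0.* Here $q_v$ begins with $w$, so $\Delta$ equals the increase in debt. The tail has class 0, and it is longer than $w$ because $i+\ell_u\le n$. So $\Delta\ge1$.

Debts change only in the last case. Hence (a) and (b) hold at $u$.

*Number of visits.* Step 4 takes one free step and three paid steps. A node that reaches it has depth less than $L$ and fewer than $k$ paid steps on its path. By (2) with $z=3$, there are at most $2\cdot3^kB$ such nodes, and each causes four visits.

*Output.* We show, from the bottom up, that Visit$(v)$ outputs exactly the occurrences in $S_v$, each once. By (a),
$$D_v(i)=\delta+e_v(i)-e_0\ge\delta\qquad\text{for all } i\in S_v.$$
This justifies Step 1.

In Step 2, suppose first that $\ell_v\ge m$. Then $[\alpha,\beta]=[0,n]$, $i+m\le n$, and $D_v(i)$ is the full distance. So $i$ is an occurrence exactly when $e_v(i)\le e_0+r-\delta$. Suppose instead that $\ell_v<m$ and $\delta=r$. Then $i$ is an occurrence exactly when $e_v(i)=e_0$ and its tail begins with $q_v$. In both cases the occurrences form the stated range.

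Step 3 tests positions directly. In Step 4, the four visited children partition $S_v$, apart from discarded positions. A jump child $u$ is visited only when $a\ne0$, and then $\ell_u\le m$. So a position with $i+\ell_u>n$ is not an occurrence. A position whose debt would exceed $k$ has more than $k$ mismatches, by (a) and the last case above. Thus no occurrence is lost. ∎

## 4. Inverting a function

Storing the sets $S_v$ could take $N$ words. The following lemma lets us recompute small pieces of them on demand.

**Lemma 4.** *Let $\sigma\ge2$ be an integer with $\sigma^4\le N$. Let $f:[0,N)\to[0,N)$ be computable in time $E\ge\log\log N$, with $|f^{-1}(y)|\le\sigma$ for all $y$. In expected time $O(N(E\log\sigma+\log N))$ one can build a structure of $O(N/\sigma)$ words that lists any $f^{-1}(y)$ in worst-case time $O(E\sigma^3\log^3\sigma)$.*

*Proof.* Find a prime $p\in[2N,4N]$ by sieving, and extend $f$ to $\mathbb F_p$ by fixing the new points. Put
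$$t=\sigma\lceil\log_2\sigma\rceil,\qquad M=\lfloor p/(4\sigma t)\rfloor .$$
Since $4\sigma t\le4\sigma^3\le2N\le p$, we have $M\ge p/(8\sigma t)$.

*One table.* Choose independent maps $g_j(y)=\mu_jy+\nu_j$ for $j=1,\dots,t$, with $(\mu_j,\nu_j)$ uniform in $\mathbb F_p^2$. For each $a\in[0,M)$ define a *chain* by
$$y_0(a)=a,\qquad x_j(a)=g_j(y_{j-1}(a)),\qquad y_j(a)=f(x_j(a)).$$
*Keep* chain $a$ if no other chain has the same endpoint $y_t(a)$. The table stores the maps $g_j$ and a dictionary from the endpoints of kept chains to their starts. It *covers* the points $x_j(a)$ of its kept chains.

Given $y$, do the following for each $j\in[1,t]$. Apply $f\circ g_{j+1},\dots,f\circ g_t$ to $y$ in turn, and look up the result. If it is the endpoint of a kept chain $a$, recompute $x_j(a)$, and report it if $f(x_j(a))=y$. This finds every covered preimage of $y$ in time $O(t^2E)$.

*Coverage.* We claim that a table covers any fixed $x$ with probability at least $1/(16\sigma)$.

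Conditioned on $g_1,\dots,g_{j-1}$, each $x_j(a)$ is uniform. If $y_{j-1}(a)\ne y_{j-1}(b)$, then the pair $(x_j(a),x_j(b))$ is uniform as well. So the event $H_{a,j}$ that $x_j(a)=x$ has probability $1/p$. Form $G_{a,j}$ by removing from $H_{a,j}$ the following events.

- The event $H_{b,s}$, for each $b$ and each $s\ne j$. Its intersection with $H_{a,j}$ has probability $1/p^2$.
- The event that $s$ is the first index with $y_s(a)=y_s(b)$, for each $b\ne a$ and each $s\in[1,t]$. Its intersection with $H_{a,j}$ has probability at most $\sigma/p^2$. For $s\ne j$, multiply the conditional bounds $1/p$ and $\sigma/p$ for the two steps. For $s=j$, at most $\sigma$ of the $p^2$ pairs qualify.

Therefore
$$\Pr[G_{a,j}]\ge\frac1p-\frac{Mt(1+\sigma)}{p^2}\ge\frac1{2p}.$$
On $G_{a,j}$, chain $a$ meets no other chain. So it is kept, and $(a,j)$ is the only pair with $x_j(a)=x$. The events $G_{a,j}$ are thus disjoint, and $x$ is covered with probability at least $Mt/(2p)\ge1/(16\sigma)$.

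*The structure.* Build $16t$ independent tables. A point is missed by all of them with probability at most $e^{-t/\sigma}\le1/\sigma$. If more than $2p/\sigma$ points are missed, start again. By Markov's inequality, the expected number of attempts is at most two. Store the missed points $x$ in a dictionary, grouped by $f(x)$. All dictionaries are predecessor structures.

The space is $O(t(M+t)+p/\sigma)=O(N/\sigma)$, because $t^2=O(\sigma^3)$ and $\sigma^3\le N/\sigma$. A query consults all tables and the missed points in time $O(t^3E)$. This produces $O(t^2)$ reports of at most $\sigma$ distinct points, so removing duplicates takes time $O(t^2\sigma)$. One construction attempt takes time $O(t^2ME+pE+N\log N)$, and $t^2M=O(N\log\sigma)$. ∎

## 5. Storing the tree in small space

Sort each $S_v$ by key and cut it into *blocks* of $\sigma$ consecutive positions, the last possibly shorter. Call the first position of a block its *leader*. By Lemma 2 there are $O(N/\sigma)$ blocks in total.

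We do not store the sets or their debts. A node stores its offset, its depth, the index of its type in $\Lambda$, and a predecessor structure holding its leaders under their keys. An internal node also stores $w$ (as a position and a length in $T$), the letter $c$, and pointers to its children. This takes $O(N/\sigma)$ words.

**Lemma 5.** *With $O(n+N/\sigma)$ more words, given $(\lambda,i)\in\Lambda\times[0,n)$, we can in time $O(k\log\log n)$ find the node of type $\lambda$ that contains $i$, together with the key of $i$ there, or report that no such node exists.*

*Proof.* We first show how to follow a run of stay edges in time $O(\log\log n)$. Deleting all jump edges splits the tree into components. Consider a component with root $\rho$ and $h$ internal nodes. Its leaves partition $S_\rho$. Order $S_\rho$ lexicographically by tails. A stay edge removes a common prefix from the tails that follow it, so it preserves this order.

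If two consecutive positions of $S_\rho$ lie in different leaves, then some internal node $v$ separates them, and they are consecutive in $S_v$ too. In the lexicographic order of the tails at $v$, the classes appear as five possibly empty runs $0,1,2,3,0$. So $v$ separates at most four consecutive pairs. Hence $S_\rho$ splits into at most $4h+1$ intervals, each contained in one leaf. A predecessor structure on these intervals maps $\operatorname{rank}(i+\ell_\rho)$ to the leaf containing $i$, for any $i\in S_\rho$.

The other nodes of the component that contain $i$ are the ancestors of this leaf. Its ancestor at depth $d$ is the last node of depth $d$ that does not come after it in preorder. We find that node in a predecessor structure on all pairs (depth, preorder number). Together these structures take $O(1)$ words per node.

Now store each $\lambda\in\Lambda$ as the lengths of its at most $k+1$ runs of stays, allowing empty runs. By (1), this takes $O(kB)=O(n)$ words. Starting at the root, follow runs and jumps alternately. Each run starts at the root of a component and is handled as above. At a jump, one LCP query and one letter comparison give the class of $i$, and we update its debt. Report failure if $i$ is discarded or if $\lambda$ continues past a leaf. All debt updates together take $O(k)$ time, because we stop as soon as the debt exceeds $k$. ∎

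Define a function $f$ on $\Lambda\times[0,n)$, which we identify with $[0,N)$. If a node of type $\lambda$ contains $i$, let
$$f(\lambda,i)=(\lambda,\ \text{the leader of the block of } i \text{ in that node}).$$
Otherwise let $f(\lambda,i)=(\lambda,i)$. The node is unique by Lemma 2. Each nonempty preimage is a block or a single point, so it has size at most $\sigma$.

Lemma 5 and one more predecessor search evaluate $f$ in time $O(k\log\log n)$. By (1), $\sigma^4\le N=O(n^2)$. So Lemma 4 applies, and we store its structure for $f$. Given a leader, we can now list its block, and compute the keys by Lemma 5, in time
$$Q=O(k\sigma^3\log^3\sigma\log\log n).$$

To run $\operatorname{Range}(v,\kappa,\kappa')$, start at the last block whose leader has key at most $\kappa$, or at the first block if there is none. List successive blocks as long as their leaders have key at most $\kappa'$, and retain the positions with keys in $[\kappa,\kappa']$. Every listed block other than the first and last contributes $\sigma$ positions. A call that returns $s$ positions therefore takes time
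$$O\big((1+s/\sigma)\,Q\big). \tag{3}$$

## 6. Proof of Theorem 1

*Correctness.* This is Lemma 3. Random choices affect only the construction time.

*Space.* The suffix tree, the stored tree, and the structures of Lemmas 4 and 5 take $O(n+N/\sigma)$ words. This is $O(nB/\sigma)$, since $N=O(nB)$ and $\sigma\le B$.

*Query time.* Preprocessing $q$ takes $O(m)$ time, and there are $O(3^kB)$ visits. In Step 1, $i_0$ is the first leader, and counting up to $r+1$ mismatches takes $O(k)$ time. Step 3 lists and tests one block in $O(Q)$ time. Step 4 takes constant time apart from its recursive calls. The calls to Range in Step 2 return at most $\mathrm{occ}$ positions in total. By (3), the query time is
$$O\big(m+(3^kB+\mathrm{occ}/\sigma)\,Q\big),$$
which is the claimed bound.

*Construction time.* Build the tree from the root down with explicit sets. At each node, sort $S_v$ by the ranks of the tails and, separately, by key. At an internal node, $w$ is the longest among the common prefixes of two tails that lie $\lfloor|S_v|/2\rfloor$ places apart in the first order. So $w$, $c$ and the classes are found in $O(|S_v|)$ time. The new debts take $O(k)=O(\log n)$ time each. By Lemma 2, the tree and all its predecessor structures are built in expected time $O(N\log n)$. The explicit sets are then deleted.

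Lemma 4 takes a further $O(N(k\log\log n\log\sigma+\log n))$ expected time. Since $\log\sigma\le\log B\le k\log L$, the total is
$$O\big(nB(\log n+k^2(\log\log n)^2)\big).\qquad∎$$

## References

- **[ACDI]** B. Aronov, J. Cardinal, J. Dallant, J. Iacono. A general technique for searching in implicit sets via function inversion. arXiv:2311.12471, 2023.
- **[BBM]** J. Bibbens, L. Borevitz, S. McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.
- **[CGL]** R. Cole, L.-A. Gottlieb, M. Lewenstein. Dictionary matching and indexing with errors and don't cares. STOC 2004.
- **[CLSTW]** H.-L. Chan, T.-W. Lam, W.-K. Sung, S.-L. Tam, S.-S. Wong. A linear size index for approximate pattern matching. *J. Discrete Algorithms* 9, 2011.
- **[DGYZ]** I. Dinur, A. Golovnev, C. Yan, Y. Zhu. Function inversion reporting. arXiv:2611.13294, 2026. Cited as described in [NS].
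- **[FKS]** M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31, 1984.
- **[FN]** A. Fiat, M. Naor. Rigorous time/space trade-offs for inverting functions. *SIAM J. Comput.* 29, 2000.
- **[Gus]** D. Gusfield. *Algorithms on Strings, Trees, and Sequences.* Cambridge University Press, 1997.
- **[Hel]** M. Hellman. A cryptanalytic time-memory trade-off. *IEEE Trans. Inform. Theory* 26, 1980.
- **[KK]** J. Kuszmaul, W. Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.
- **[KR]** T. Kociumaka, J. Radoszewski. Space-efficient $k$-mismatch text indexes. arXiv:2510.26264, 2025.
- **[LV]** G. Landau, U. Vishkin. Efficient string matching with $k$ mismatches. *Theoret. Comput. Sci.* 43, 1986.
- **[NS]** M. Naor, M. Sieradzki. Prism tables: improving time-memory tradeoffs for function inversion. arXiv:2611.41810, 2026.
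- **[Oec]** P. Oechslin. Making a faster cryptanalytic time-memory trade-off. CRYPTO 2003.
- **[Wil]** D. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. *Inform. Process. Lett.* 17, 1983.
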